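\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\Qb}{\overline Q}
\newcommand{\nm}[1]{\lVert #1\rVert}
\newcommand{\one}{\mathbf 1}
\newcommand{\cost}{\mathcal C}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Sharp geometric conditions for the controllability of reaction-diffusion systems with moving controls and a vanishing diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
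\maketitle

\begin{abstract}
We determine how the support of a control has to move in order to steer all reaction-diffusion systems in which some species do not diffuse, or diffuse very slowly. The space dimension is arbitrary, and the two cases have different answers. For ODE-PDE systems with bounded time-dependent couplings, the sharp condition is that the control region generates the whole domain by repeated merging of space-time boxes. Visiting every point is not enough in general, but it is enough for one continuously moving actuator, however small. Under this condition we prove local controllability to all bounded trajectories for arbitrary $C^2$ reaction terms, and global controllability for Lipschitz ones, uniformly up to the shadow limit. For a control cost that stays bounded as the slow diffusion tends to $0$, the sharp condition is strictly stronger: the region has to intercept every continuous path. The positive results rest on a propagation of smallness from box to box, and the negative ones on two constructions of adjoint solutions that avoid the control region.
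\end{abstract}

{\small\tableofcontents}

\section{Introduction}

\subsection{Reaction-diffusion systems with an immobile species}

Many reaction-diffusion models contain a species that hardly moves. Examples are the gating variables of the FitzHugh--Nagumo and Hodgkin--Huxley equations, and the first reactant of the Gray-Scott model
\begin{equation}\label{eq:GS}
\partial_tu-d_u\Delta u=-uv^2+F(1-u),\qquad \partial_tv-d_v\Delta v=uv^2-(F+k)v
\end{equation}
in the regime $d_u\ll1\ll d_v$.

Let $T>0$, let $\Omega\subset\R^N$, $N\ge1$, be smooth, bounded and connected, and set $Q=(0,T)\times\Omega$. The \emph{control region} $\omega$ is a relatively open subset of $\Qb$. Its slice at time $t$ is the moving support of the control. We consider
\begin{equation}\label{eq:NL}
\begin{cases}
\partial_tu-d_u\Delta u=f_1(t,x,u,v)+\one_\omega h_1&\text{in }Q,\\
\partial_tv-d_v\Delta v=f_2(t,x,u,v)+\one_\omega h_2&\text{in }Q,\\
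d_u\partial_\nu u=0,\quad\partial_\nu v=0&\text{on }(0,T)\times\partial\Omega,\\
(u,v)(0)=y_0&\text{in }\Omega.
\end{cases}
\end{equation}
The state is $y=(u,v)\in\R^{m_1}\times\R^{m_2}$, the control is $h=(h_1,h_2)$, and $0\le d_u\le1\le d_v$. The value $d_v=\infty$ stands for the nonlocal \emph{shadow system}, in which $v=v(t)$ and the second equation becomes $v'=|\Omega|^{-1}\int_\Omega(f_2+\one_\omega h_2)\,dx$. The \emph{linear system} is \eqref{eq:NL} with
\begin{equation}\label{eq:L}
f(t,x,y)=A(t,x)y,\qquad A=\begin{pmatrix}A_{11}&A_{12}\\A_{21}&A_{22}\end{pmatrix}\in L^\infty(Q).
\end{equation}
The time dependence of $A$ is unavoidable as soon as one linearizes around a non-stationary solution.

When $d_u=0$, the singularities of $u$ stay where they are, so the control has to visit every point. Moving controls were used for this reason in \cite{MRR13}, then in several dimensions in \cite{CSRZ14,CSZZ17}, and for one-dimensional nonlinear models in \cite{KS18,HSLB}. The Carleman estimates of the last four papers need much more than a visit to every point: the support has to cut the domain in two and pass across it like a wall. In dimension $N\ge2$ this excludes a small actuator. The extra hypotheses are usually regarded as technical \cite{WZZ24,LZZ}.

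Hern\'andez-Santamar\'ia and Le Balc'h \cite{HSLB} proved that \eqref{eq:GS} with $N=1$ and $d_u=0$ is locally controllable to its positive constant states, uniformly in $d_v$, and so is its shadow system. They left three problems open: the dimension $N>1$, reaction terms that are superlinear in $u$, and uniform controllability as $d_u\to0$. The purpose of this paper is to find the optimal geometric conditions for these problems.

\subsection{Main results}

\begin{defn}\label{def:geo}
A \emph{box} is a set $I\times V$, where $I$ is a relatively open interval of $[0,T]$ and $V$ is a connected, relatively open subset of $\Ob$. It is \emph{full} if $V=\Ob$. A compact set $K\subset\Qb$ is
\begin{itemize}
\item \emph{spanning} if every finite family of pairwise disjoint boxes that covers $K$ contains a full box;
\item \emph{sweeping} if it meets the graph of every continuous path $\Gamma:[0,T]\to\Ob$.
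\end{itemize}
\end{defn}

If two boxes $I\times V$ and $I'\times V'$ meet, their \emph{merger} is the box $(I\cup I')\times(V\cup V')$. Starting from a finite cover of $K$ by boxes and merging as long as possible, one ends with pairwise disjoint boxes. So $K$ is spanning exactly when this process always produces a full box. It is analogous to the rectangle process of bootstrap percolation \cite{AL88}. The sweeping property is one of the hypotheses of \cite{CSRZ14}.

\begin{rmk}\label{rmk:ex}
Say that $K$ is \emph{covering} if it projects onto $\Ob$. A spanning set is covering, and the theorems below imply that a sweeping set is spanning. Neither converse holds.
\begin{itemize}
\item If $S_1,S_2$ are proper closed subsets of $\Ob$ whose union is $\Ob$, then $([0,T/3]\times S_1)\cup([2T/3,T]\times S_2)$ is covering and not spanning.
\item A connected covering set is spanning, since it lies in a single box of any disjoint family that covers it.
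\item Let $X:[0,T]\to\Ob$ be continuous and let $r>0$ be small. If the \emph{spot} $\omega=\{(t,x)\in\Qb:|x-X(t)|<r\}$ visits every point of $\Ob$, it contains a compact spanning set, by the previous item. For $N\ge2$ its closure is not sweeping. Indeed, take $B(x_0,5r)\subset\Omega$ and a continuous unit vector $e(t)$ equal to $(x_0-X(t))/|x_0-X(t)|$ whenever $|x_0-X(t)|\ge2r$. The path $x_0+4re(t)$ stays at distance at least $2r$ from $X(t)$.
\end{itemize}
\end{rmk}

We allow two configurations of controls.

\begin{ass}\label{ass:C}
One of the following holds.
\begin{enumerate}
\item[(C1)] Both $h_1$ and $h_2$ are available.
\item[(C2)] $h_2=0$, and for a fixed constant matrix $\Lambda$ we have $\xi\cdot A_{21}\Lambda\xi\ge|\xi|^2$ a.e.\ in $\omega$, for all $\xi\in\R^{m_2}$.
\end{enumerate}
\end{ass}

For two species, (C2) means that there is one scalar control, acting on the slow species, and that $A_{21}$ has a fixed sign and stays away from $0$ on $\omega$.

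The \emph{cost} $\cost(A,d_u,d_v)\in[0,\infty]$ is the least $C$ such that every $y_0\in L^2(\Omega)$ can be driven to $y(T)=0$, in the linear system, by a control with $\nm h_{L^2}\le C\nm{y_0}_{L^2}$. The first result concerns ODE-PDE systems.

\begin{thm}\label{th:1}
Let $d_u=0$.
\begin{enumerate}
\item[(a)] Suppose that $\omega$ contains a compact spanning set. For every $M$, the cost $\cost(A,0,d_v)$ is bounded uniformly over $d_v\in[1,\infty)$ and over all $A$ satisfying $\nm A_{L^\infty}\le M$ and Assumption \ref{ass:C}.
\item[(b)] Suppose that $\overline\omega$ is not spanning, and let $m_1=m_2=1$, $d_v\in[1,\infty)$. There is $A\in C^\infty(\Qb)$, with $A_{21}=1$ on $\omega$, for which the linear system is neither null-controllable nor approximately controllable, even with two controls.
\end{enumerate}
\end{thm}

\begin{rmk}
A few observations on Theorem \ref{th:1} are in order.
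\begin{itemize}
\item For a compact set $K$, all these systems are null-controllable from every neighbourhood of $K$ \emph{if and only if} $K$ is spanning. For a connected $K$, the condition is just that every point is visited.
\item Weaker hypotheses than those of \cite{CSRZ14} have been considered for autonomous equations. Wang, Zhang and Zuazua \cite{WZZ24} characterize by a covering condition a two-sided observability inequality for the heat equation with an analytic memory kernel. The preprint \cite{JG25} addresses exponential kernels under a covering condition. See \cite{BKLB20} for parabolic-transport systems with constant coefficients on the circle. Part (b) shows that covering no longer suffices when the couplings depend on time.
\end{itemize}
\end{rmk}

We turn to the nonlinear problem. We assume that $f$ is measurable in $(t,x)$ and $C^2$ in $y$, and that $f$, $\partial_yf$, $\partial_y^2f$ are bounded when $y$ is bounded. A \emph{trajectory} is a pair $(\bar y,\bar h)\in L^\infty(Q)$ solving \eqref{eq:NL}.

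\begin{thm}\label{th:2}
Let $d_u=0$ and $d_v\in[1,\infty]$, and suppose that $\omega$ contains a compact spanning set. Let $(\bar y,\bar h)$ be a trajectory such that $A=\partial_yf(t,x,\bar y)$ satisfies Assumption \ref{ass:C}.
\begin{enumerate}
\item[(a)] There are $\delta,C>0$, depending only on $\Omega,\omega,f,\Lambda$ and a bound for $\nm{\bar y}_{L^\infty}$, and not on $d_v$, with the following property. If $\nm{y_0-\bar y(0)}_{L^\infty}\le\delta$, there is a trajectory $(y,h)$ with $y(0)=y_0$, $y(T)=\bar y(T)$ and
\begin{equation}\label{eq:lip}
\nm{y-\bar y}_{L^\infty(Q)}+\nm{h-\bar h}_{L^\infty(Q)}\le C\nm{y_0-\bar y(0)}_{L^\infty(\Omega)}.
\end{equation}
\item[(b)] If $\partial_yf$ is bounded and $\partial_yf(\cdot,\cdot,y)$ satisfies Assumption \ref{ass:C} for all $y$, the same holds for every $y_0\in L^\infty(\Omega)$.
\end{enumerate}
When $d_v=\infty$, the component $v_0$ of $y_0$ is a constant. Under \textup{(C2)}, $h_2=\bar h_2=0$.
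\end{thm}

\begin{rmk}
We add three comments on Theorem \ref{th:2}.
\begin{itemize}
\item It settles the first two problems of \cite{HSLB}. The data are measured in $L^\infty$ rather than in $L^2\times H^1$, as is natural for a general nonlinearity.
\item For \eqref{eq:GS} we have $A_{21}=\bar v^2$. So one scalar control, carried by an arbitrarily small spot, steers the model and its shadow system locally to any trajectory with $\bar v$ bounded away from $0$, in any dimension. The same holds for the FitzHugh--Nagumo system, where $A_{21}$ is a nonzero constant, and for all of its trajectories.
\item The spanning condition is sharp here too, even among autonomous reaction terms (Remark \ref{rmk:aut}).
\end{itemize}
\end{rmk}

The last result concerns the third problem of \cite{HSLB}.

\begin{thm}\label{th:3}
Fix $d_v\in[1,\infty)$.
\begin{enumerate}
\item[(a)] Suppose that $\omega$ contains a compact sweeping set. For every $M$, the cost $\cost(A,d_u,d_v)$ is bounded uniformly over $d_u\in[0,1]$ and over all $A$ satisfying $\nm A_{L^\infty}\le M$ and Assumption \ref{ass:C}.
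\item[(b)] Suppose that $\overline\omega$ is not sweeping, and let $m_1=m_2=1$. There is $A\in C^0(\Qb)$, independent of $d_u$ and with $A_{21}=1$ on $\omega$, such that even with two controls
\[
\limsup_{d_u\to0^+}\cost(A,d_u,d_v)=\infty .
\]
\end{enumerate}
\end{thm}

\begin{rmk}
Part (a) is elementary, and the main point is its converse (b).
\begin{itemize}
\item Take $N\ge2$ and a small spot visiting every point. The system given by (b) is null-controllable for each $d_u>0$, by \cite{FI96}, and for $d_u=0$, by Theorem \ref{th:1}. Yet its cost is unbounded as $d_u\to0$. Such a matrix $A$ exists whatever the speed of the spot and the number of its passages.
\item For the single transport-diffusion equation with a fixed support, uniform controllability is recovered by waiting long enough, provided the flow carries everything to the control \cite{CG05,GL07}. For the present class of systems, the obstruction is topological.
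\end{itemize}
\end{rmk}

\subsection{Strategy of the proofs}

For Theorem \ref{th:1}(a), we do not look for one Carleman weight adapted to the whole motion. We proceed as follows.
\begin{itemize}
\item We use weights that peak at a chosen time $t_*$. They control an adjoint solution by its parabolic part on a small cylinder and its ODE part at time $t_*$ (Section \ref{sec:carl}). This device comes from the Bukhgeim--Klibanov method for inverse problems \cite{BK81,IY98}. See \cite{LLY} for related lateral Cauchy problems with memory.
\item We deduce that smallness on two boxes that meet propagates to their merger (Section \ref{sec:prop}). This is where the spanning condition comes from.
\item We obtain observability by contradiction, in the spirit of compactness-uniqueness arguments \cite{BLR92} (Section \ref{sec:obs}).
\item We build the control by the variational method of \cite{FI96}, and show that it is bounded by an $L^q$ bootstrap as in \cite{Bar02} (Section \ref{sec:source}). The ODE does not regularize, so each step also inverts a pointwise Gramian.
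\end{itemize}
Theorem \ref{th:2} then follows from a contraction and a continuation in the initial datum (Section \ref{sec:nl}).

Theorem \ref{th:1}(b) is proved in Section \ref{sec:neg}, by opening and closing holes in a constant adjoint solution. Theorem \ref{th:3} is proved in Section \ref{sec:van}. For part (b), the two components of an adjoint solution relay each other along a path that avoids $\omega$, and the small diffusion erases the trail. Relays of this general kind are familiar from counterexamples to unique continuation, such as \cite{Mes92}.

We write $\nm\cdot_E$ for the norm of $L^2(E)$. We let $\Pi$ be the identity under (C1) and the projection $(\phi,\psi)\mapsto(\phi,0)$ under (C2).

\section{Null-controllability of the linear ODE-PDE system}\label{sec:lin}

In this section $d_u=0$, $d=d_v\in[1,\infty)$ and $\nm A_{L^\infty}\le M$. Constants never depend on $d$, and depend on $A$ only through $M$ and $\Lambda$.

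\subsection{Geometric reduction and adjoint system}\label{sec:geo}

Let $K\subset\omega$ be compact and spanning. A slight affine contraction of the time variable towards $T/2$ keeps $K$ inside $\omega$ and preserves both properties of Definition \ref{def:geo}. So we may assume $K\subset\{0<t<T\}$.

Cover $K$ by finitely many boxes with closures in $\omega\cap\{0<t<T\}$, and merge them until they are pairwise disjoint. One of the resulting boxes is full, say $(t_0,t_1)\times\Ob$. Let $\mathcal B_1,\dots,\mathcal B_l$ be the initial boxes from which it was formed. One of them ends at time $t_1$. Hence there are a ball $O\Subset\Omega$ and $\delta_0>0$ such that
\[
[t_1-\delta_0,t_1+\delta_0]\times\overline O\subset\omega\cap\{0<t<T\}.
\]
It suffices to reach the target at time $t_1+\delta_0$ and to follow it afterwards. In Sections \ref{sec:lin} and \ref{sec:nl} we therefore rename $T=t_1+\delta_0$. Let $K_0$ be the union of this cylinder and of the $\overline{\mathcal B_i}$. Fix $\theta\in C^\infty(\Qb;[0,1])$, supported in $\omega$ and equal to $1$ near $K_0$.

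The adjoint system, with unknown $z=(\phi,\psi)$ and source $g\in L^2(Q)$, is
\begin{equation}\label{eq:adj}
\begin{cases}
-\partial_t\phi=A_{11}^\top\phi+A_{21}^\top\psi&\text{in }Q,\\
-\partial_t\psi-d\Delta\psi=A_{12}^\top\phi+A_{22}^\top\psi+g&\text{in }Q,\\
\partial_\nu\psi=0&\text{on }(0,T)\times\partial\Omega,\\
z(T)=z_T\in L^2(\Omega).
\end{cases}
\end{equation}

\subsection{A Carleman estimate with a peaked weight}\label{sec:carl}

Let $D$ be a smooth bounded connected open set, and let $O\subset D$ be open and nonempty. Let $\eta\in C^2(\overline D)$ be positive in $D$, zero on $\partial D$, with $\nabla\eta\ne0$ outside a compact subset of $O$. Such functions exist \cite[Lemma 1.1]{FI96}. The following form of the classical estimate is derived in Appendix \ref{app:carl}.

\begin{lem}\label{lem:stat}
There are $\lambda,\tau_0,C>0$ such that the following holds with $p=e^{\lambda\eta}-L$, for any constant $L$. If $d\ge1$, $\tau\ge\tau_0$, and $\psi$ has compact support in time and solves $\partial_t\psi+d\Delta\psi=G\in L^2(\R\times D)$ with $\partial_\nu\psi=0$, then
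\[
\tau^3\nm{e^{\tau p}\psi}_{\R\times D}^2\le C\Big(d^{-2}\nm{e^{\tau p}G}_{\R\times D}^2+\tau^3\nm{e^{\tau p}\psi}_{\R\times O}^2\Big).
\]
\end{lem}

Take $L$ large enough for $p$ to be negative on $\overline D$. Let $I$ be a bounded open interval, $t_*\in I$ and $\kappa\in(0,1]$. Let $\ell$ be affine on each side of $t_*$, equal to $1$ at $t_*$ and to $0$ at the ends of $I$. For $s>0$ set
\[
\vartheta=1+\kappa(\ell^{-2}-1),\qquad\tau(t)=s\vartheta(t),\qquad W(t,x)=e^{\tau(t)p(x)}.
\]
Then $\vartheta\ge1$, and with constants depending on $\kappa$, $I$ and $t_*$,
\begin{equation}\label{eq:theta}
0<c\le\operatorname{sign}(t-t_*)\,\vartheta'(t)\le C\vartheta(t)^{3/2}.
\end{equation}

\begin{lem}\label{lem:peak}
There are $s_0,C>0$ with the following property. Let $\phi\in H^1(I;L^2(D))$ and $\psi\in L^2(I;H^1(D))$, with $\partial_\nu\psi=0$ in the weak sense. Let $z=(\phi,\psi)$ and $G\in L^2(I\times D)$ satisfy
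\[
|\partial_t\phi|\le M|z|,\qquad|\partial_t\psi+d\Delta\psi|\le M|z|+d|G|.
\]
Then, for all $s\ge s_0$,
\begin{equation}\label{eq:peak}
\nm{Wz}_{I\times D}\le C\Big(\nm{(W\phi)(t_*)}_D+\nm{WG}_{I\times D}+\nm{\tau^{3/2}W\psi}_{I\times O}\Big).
\end{equation}
\end{lem}

\begin{proof}
Take $\chi\in C_c^\infty(-1,1)$ with $\sum_{k\in\mathbb Z}\chi(\cdot-k)^2=1$. For each integer $k$, apply Lemma \ref{lem:stat} with parameter $k$ to $\chi(\tau(t)-k)\psi$, which has compact support in $I$. On this support $|\tau(t)-k|\le1$, so $e^{kp}$ is comparable to $W$. Summing over $k$ gives, for $s$ large,
\[
\nm{\tau^{3/2}W\psi}_{I\times D}^2\le C\Big(\nm{Wz}_{I\times D}^2+\nm{WG}_{I\times D}^2+\nm{\tau'W\psi}_{I\times D}^2+\nm{\tau^{3/2}W\psi}_{I\times O}^2\Big).
\]
By \eqref{eq:theta}, $|\tau'|^2\le Cs^{-1}\tau^3$, so the third term on the right is absorbed.

Next, $W^2$ decreases as $t$ moves away from $t_*$, and $|\partial_tW^2|\ge csW^2$. Integrating $\partial_t(W^2|\phi|^2)$ from $t_*$ to each end of $I$ gives
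\[
cs\nm{W\phi}_{I\times D}^2\le2\nm{(W\phi)(t_*)}_D^2+2M\nm{Wz}_{I\times D}^2.
\]
Add the two inequalities, and absorb $\nm{Wz}^2_{I\times D}$ by taking $s$ large.
\end{proof}

\subsection{Propagation of smallness from box to box}\label{sec:prop}

Let $z_n=(\phi_n,\psi_n)$ solve \eqref{eq:adj} on $(0,t_1)$, with matrices bounded by $M$, diffusions $d_n\ge1$, and sources $g_n\to0$ in $L^2((0,t_1)\times\Omega)$. Assume that
\begin{equation}\label{eq:bdd}
\sup_n\Big(\nm{z_n}_{L^\infty(0,t_1;L^2(\Omega))}+\nm{\nabla\psi_n}_{(0,t_1)\times\Omega}\Big)<\infty.
\end{equation}
Call a relatively open subset of $(0,t_1)\times\Ob$ \emph{negligible} if $z_n\to0$ in $L^2$ of each of its compact subsets.

\begin{lem}\label{lem:merge}
If two negligible boxes meet, their merger is negligible.
\end{lem}

\begin{proof}
Let $I\times V$ be the merger and $I_0\times V_0$ the intersection. The sets $I_0\times V$ and $I\times V_0$ lie in the union of the two boxes, so they are negligible. Fix $t_*\in I_0$. By \eqref{eq:bdd}, the maps $t\mapsto\phi_n(t)\in L^2(\Omega)$ are uniformly Lipschitz. Hence
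\begin{equation}\label{eq:slice}
\nm{\phi_n(t_*)}_S\to0\quad\text{for every compact }S\subset V.
\end{equation}

\emph{Step 1: Doubling a ball.} Suppose that $\overline B(x_0,4r)\subset V\cap\Omega$ and that $I\times\overline B(x_0,r)$ lies in a negligible set. We claim that $I\times B(x_0,2r)$ is negligible.

Take $D=B(x_0,4r)$, $O=B(x_0,r)$ and $\eta=16r^2-|x-x_0|^2$. The function $p$ is radial and strictly decreasing. Let $0>p_2>p_3$ be its values at the radii $2r$ and $3r$. Take intervals $t_*\in I''\Subset I'\Subset I$ and build $\vartheta$ on $I'$, with $\kappa$ so small that $\vartheta p_2\ge(p_2+p_3)/2$ on $I''$.

Let $\chi\in C_c^\infty(D)$ equal $1$ on $B(x_0,3r)$. Lemma \ref{lem:peak} applies to $\chi z_n$, with
\[
G=|\chi g_n|+|2\nabla\chi\cdot\nabla\psi_n+\psi_n\Delta\chi|.
\]
For fixed $s$, the contributions of $\phi_n(t_*)$, of $g_n$ and of $I'\times O$ tend to $0$. The rest of $G$ is bounded in $L^2$ by \eqref{eq:bdd}, and it is supported where $W\le e^{sp_3}$. On $I''\times B(x_0,2r)$ we have $W\ge e^{s(p_2+p_3)/2}$. Therefore
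\[
\limsup_n\nm{z_n}_{I''\times B(x_0,2r)}\le Ce^{-s(p_2-p_3)/2},
\]
with $C$ independent of $s$. Letting $s\to\infty$ proves the claim.

\emph{Step 2: Conclusion.} The open set $V\cap\Omega$ is connected, because $\partial\Omega$ is smooth. Applying Step 1 along chains of small balls that start in $V_0$, we find that $I\times(V\cap\Omega)$ is negligible. By \eqref{eq:bdd}, the $L^2$ norm of $\psi_n$ on $(0,t_1)\times\{\dist(x,\partial\Omega)<\varepsilon\}$ is $O(\varepsilon^{1/2})$, uniformly in $n$. So $\psi_n\to0$ in $L^2$ of the compact subsets of $I\times V$. The ODE gives
\[
|\phi_n(t,x)|\le C|\phi_n(t_*,x)|+C\Big|\int_{t_*}^t|\psi_n(t',x)|\,dt'\Big|,
\]
and \eqref{eq:slice} finishes the proof.
\end{proof}

\subsection{A uniform observability inequality}\label{sec:obs}

\begin{prop}\label{prop:obs}
For every $\alpha>0$ there are $c_0,C>0$ such that, with $\rho(t)=e^{-c_0/(T-t)^2}$, all solutions of \eqref{eq:adj} satisfy
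\begin{equation}\label{eq:obs}
\nm{z(0)}_\Omega+\nm{\rho^{1+\alpha}z}_Q\le C\Big(\nm{\rho g}_Q+\nm{\rho\,\theta^{1/2}\Pi z}_Q\Big).
\end{equation}
\end{prop}

We shall often use that $\rho$ is decreasing and that $|(\rho^a)'|\le C\rho^{a-\alpha}$ for every real $a$.

\begin{proof}
\emph{Step 1: Reduction to $\phi(t_1)$.} Use Lemma \ref{lem:peak} with $D=\Omega$, the ball $O$ of Section \ref{sec:geo}, $I=(t_1-\delta_0,T)$, $t_*=t_1$, $\kappa=1$ and $s=s_0$. Choose $L$ beforehand so large that $\max|p|<(1+\alpha)\min|p|$, and set $c_0=s_0\delta_0^2\max|p|/(1+\alpha)$. Since $\vartheta=\delta_0^2/(T-t)^2$ for $t\ge t_1$, we have $W\ge\rho^{1+\alpha}$ for $t\geq t_1$, and $\tau^{3/2}W\le C\rho$ on $I\times\Omega$. With
\[
\mathcal R=\nm{\rho g}_Q+\nm{\rho z}_{K_0},
\]
we obtain $\nm{\rho^{1+\alpha}z}_{(t_1,T)\times\Omega}\le C(\nm{\phi(t_1)}_\Omega+\mathcal R)$. The same bound then holds for $\nm{z(t')}_\Omega$ at some $t'\in(t_1,t_1+\delta_0/2)$. The energy estimate on $(0,t')$ yields
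\begin{equation}\label{eq:weak}
\nm z_{L^\infty(0,t_1;L^2(\Omega))}+\nm{\nabla\psi}_{(0,t_1)\times\Omega}+\nm{\rho^{1+\alpha}z}_Q\le C\big(\nm{\phi(t_1)}_\Omega+\mathcal R\big).
\end{equation}

\emph{Step 2: Estimate of $\phi(t_1)$.} We claim that $\nm{\phi(t_1)}_\Omega\le C\mathcal R$. Otherwise there are solutions $z_n$, with varying matrices, diffusions and sources, such that $\nm{\phi_n(t_1)}_\Omega=1$ and $\mathcal R_n\to0$. By \eqref{eq:weak} they satisfy \eqref{eq:bdd}. The boxes $\mathcal B_i$ are negligible, hence so is $(t_0,t_1)\times\Ob$, by Lemma \ref{lem:merge}. As the $\phi_n$ are uniformly Lipschitz from $[0,t_1]$ to $L^2(\Omega)$, it follows that $\nm{\phi_n(t_1)}_\Omega\to0$, a contradiction. Thus
\begin{equation}\label{eq:two}
\mathcal X:=\nm{z(0)}_\Omega+\nm{\rho^{1+\alpha}z}_Q\le C\mathcal R,
\end{equation}
which is \eqref{eq:obs} under (C1).

\emph{Step 3: Removing the observation of $\psi$.} Assume (C2) and $\alpha<1/3$. The function $\tilde\psi=\rho^{1+2\alpha}\psi$ solves a backward heat equation and vanishes at $T$. Multiplying this equation by $\partial_t\tilde\psi$ gives, uniformly in $d$,
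\[
\nm{\partial_t\tilde\psi}_Q+\nm{\tilde\psi}_Q\le C(\mathcal X+\nm{\rho g}_Q).
\]
Let $\chi\ge0$ be smooth, equal to $1$ on $K_0$, and supported in $\{\theta=1\}\cap\{t>0\}$. By (C2) and the first equation of \eqref{eq:adj},
\begin{align*}
\nm{\rho\psi}_{K_0}^2&\le\iint_Q\chi\rho^2A_{21}^\top\psi\cdot\Lambda\psi
=\iint_Q\phi\cdot\Lambda\,\partial_t(\chi\rho^{1-2\alpha}\tilde\psi)-\iint_Q\chi\rho^{1-2\alpha}A_{11}^\top\phi\cdot\Lambda\tilde\psi\\
&\le C\nm{\rho^{1-3\alpha}\theta^{1/2}\phi}_Q\,(\mathcal X+\nm{\rho g}_Q).
\end{align*}
With \eqref{eq:two} and Young's inequality, $\mathcal X\le C(\nm{\rho g}_Q+\nm{\rho^{1-3\alpha}\theta^{1/2}\phi}_Q)$. It remains to rename $\rho^{1-3\alpha}$ as $\rho$, since $(1+\alpha)/(1-3\alpha)$ takes every value larger than $1$.
\end{proof}

\subsection{Bounded controls in the presence of a source term}\label{sec:source}

Fix $\alpha=1/(3(N+3))$ and the corresponding weight $\rho$. Add a source $F=(F_1,F_2)$ to the right-hand side of the linear system. The following result contains Theorem \ref{th:1}(a).

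\begin{prop}\label{prop:ctrl}
If $y_0\in L^2(\Omega)$ and $\rho^{-4/3}F\in L^2(Q)$, there is a control $h=\Pi h$, supported in $\omega$ and linear in $(y_0,F)$, such that $y(T)=0$ and $\nm h_Q\le C(\nm{y_0}_\Omega+\nm{\rho^{-4/3}F}_Q)$. For bounded data it also satisfies
\begin{equation}\label{eq:Linf}
\nm{\rho^{-2/3}y}_{L^\infty}+\nm{\rho^{-2/3}h}_{L^\infty}\le C_0\Big(\nm{y_0}_{L^\infty}+\nm{\rho^{-4/3}F}_{L^\infty}\Big).
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: Duality.} Let $\mathcal H$ be the completion of the space of pairs $(z_T,g)$ for the Hilbert norm $(\nm{\rho g}_Q^2+\nm{\rho\theta^{1/2}\Pi z}_Q^2)^{1/2}$. By \eqref{eq:obs} and energy estimates, each element of $\mathcal H$ defines a solution of the equations in \eqref{eq:adj} on $[0,T)$, which satisfies \eqref{eq:obs}. The linear form $\int_\Omega y_0\cdot z(0)+\iint_QF\cdot z$ is continuous on $\mathcal H$. Let $(\hat z,\hat g)$ be its Riesz representative, and let $y$ be the state associated with
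\[
h=-\rho^2\theta\,\Pi\hat z.
\]
For every $(z_T,g)$,
\[
\int_\Omega y(T)\cdot z_T+\iint_Qv\cdot g=\int_\Omega y_0\cdot z(0)+\iint_Q(F+h)\cdot z=\iint_Q\rho^2\hat g\cdot g.
\]
Hence $y(T)=0$ and $v=\rho^2\hat g$. The bound on $\nm h_Q$ follows from the continuity of the linear form. We now drop the hats. We let $\mathcal D$ be the bracket in \eqref{eq:Linf} and write $|\cdot|_q$ for the norm of $L^q(Q)$.

\emph{Step 2: The two ODEs.} Let $Z(t,x)$ solve $\partial_tZ=-ZA_{11}$, $Z(0)=\mathrm{Id}$. Both $Z$ and $Z^{-1}$ are bounded. Write $\phi(t)=Z(t)^\top\phi(0)+\phi^\sharp(t)$. Then
\[
|\phi^\sharp(t,x)|\le C\int_0^t|\psi|\,dt',\qquad|u(t,x)|\le C\int_t^T(|v|+|h|+|F|)\,dt',
\]
where the second bound uses $u(T)=0$. As $\rho$ decreases, for $1\le b\le2$ and $2\le q\le\infty$ we get
\begin{equation}\label{eq:odes}
|\rho^b\phi^\sharp|_q\le C|\rho^b\psi|_q,\qquad|\rho^{b-2}u|_q\le C\big(|\rho^{b-2}v|_q+|\rho^bz|_q+\mathcal D\big).
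\end{equation}
Integrating $\partial_t(Zu)$ over $(0,T)$ gives, for a.e.\ $x$,
\begin{equation}\label{eq:gram}
\Big(\int_0^T\rho^2\theta ZZ^\top dt\Big)\phi(0)=u_0+\int_0^TZ\big(A_{12}v+F_1-\rho^2\theta\phi^\sharp\big)\,dt.
\end{equation}
The matrix on the left is positive definite, uniformly in $x$, because the boxes $\mathcal B_i$ project onto $\Ob$ and $\theta=1$ on them.

\emph{Step 3: Bootstrap.} For $0\le j\le N+2$, set $1/q_j=\frac12(1-\frac j{N+2})$ and $b_j=1+(j+1)\alpha$. We prove by induction that
\begin{equation}\label{eq:ind}
|\rho^{b_j}z|_{q_j}+|\rho^{b_j-2}y|_{q_j}\le C\mathcal D.
\end{equation}
For $j=0$, this follows from \eqref{eq:obs}, from $v=\rho^2g$, and from \eqref{eq:odes}.

Assume \eqref{eq:ind} for some $j<N+2$. The function $\rho^{b_{j+1}-2}v$ solves a forward heat equation with bounded initial datum. The function $\rho^{b_{j+1}}\psi$ solves a backward one with zero final datum, since $\rho^{b_j}\psi\in L^2(Q)$. Using $g=\rho^{-2}v$ and $h=-\rho^2\theta\Pi z$, we see that both right-hand sides are bounded by $C\mathcal D$ in $L^{q_j}(Q)$. The Neumann heat semigroup satisfies
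\[
\nm{e^{td\Delta}}_{L^q\to L^{q'}}\le Ct^{-\frac N2(1/q-1/q')}\qquad(0<t\le T,\ d\ge1,\ q\le q').
\]
Since $1/q_j-1/q_{j+1}<2/(N+2)$, Duhamel's formula and Young's inequality bound both functions by $C\mathcal D$ in $L^{q_{j+1}}(Q)$. Now the first part of \eqref{eq:odes} bounds $\phi^\sharp$, and \eqref{eq:gram} bounds $\phi(0)$ in $L^{q_{j+1}}(\Omega)$. This gives the estimate of $z$ at rank $j+1$. The second part of \eqref{eq:odes} gives that of $u$.

At the last rank, $q_j=\infty$ and $b_j=4/3$, so \eqref{eq:ind} implies \eqref{eq:Linf}.
\end{proof}

\section{Proof of the nonlinear controllability results}\label{sec:nl}

\subsection{The shadow limit of the linear problem}

Estimate \eqref{eq:Linf} also holds for $d_v=\infty$, with $F_2$ averaged like the other terms of the second equation. To see this, fix bounded data with $v_0$ constant, and let $(y^d,h^d)$ be given by Proposition \ref{prop:ctrl}. Take the weak-$*$ limit $(y,h)$ in $L^\infty(Q)$ along a fixed ultrafilter tending to $d=\infty$. It is linear in the data and satisfies \eqref{eq:Linf}. The energy estimate gives $\nm{\nabla v^d}_Q=O(d^{-1/2})$, so $v$ does not depend on $x$. We pass to the limit in the first equation, and in the second one tested against functions of $t$ alone. This shows that $(y,h)$ solves the linear shadow system.

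\subsection{Local and global controllability to trajectories}

\begin{proof}[Proof of Theorem \ref{th:2}]
(a) Set $A=\partial_yf(\cdot,\cdot,\bar y)$, $Y_0=y_0-\bar y(0)$ and
\[
\mathcal N(Y)=f(\cdot,\cdot,\bar y+Y)-f(\cdot,\cdot,\bar y)-AY,\qquad\nm Y_*=\nm{\rho^{-2/3}Y}_{L^\infty}.
\]
If $\nm Y_*\le1$ and $\nm{Y'}_*\le1$, then
\[
\nm{\rho^{-4/3}(\mathcal N(Y)-\mathcal N(Y'))}_{L^\infty}\le C_1(\nm Y_*+\nm{Y'}_*)\nm{Y-Y'}_*,
\]
where $C_1$ depends only on a bound of $\partial_y^2f$ for $|y|\le\nm{\bar y}_{L^\infty}+1$. Map $Y$ to the controlled state associated with the data $(Y_0,\mathcal N(Y))$ by Proposition \ref{prop:ctrl}, or by its shadow version. By linearity and \eqref{eq:Linf}, this map is a contraction of the ball $\nm Y_*\le2C_0\nm{Y_0}_{L^\infty}$ as soon as
\[
\nm{Y_0}_{L^\infty}\le\delta:=\min\{(2C_0)^{-1},(8C_0^2C_1)^{-1}\}.
\]
Adding its fixed point and the corresponding control to $(\bar y,\bar h)$ gives the required trajectory. Estimate \eqref{eq:lip} holds with $C=2C_0$.

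(b) Now $\rho$ and $C_0$ are the same for all trajectories, because they depend on $A$ only through $M=\nm{\partial_yf}_{L^\infty}$ and $\Lambda$. Let $\delta$ be the radius given by (a) for trajectories bounded by
\[
\bar R=\nm{\bar y}_{L^\infty}+2C_0\nm{y_0-\bar y(0)}_{L^\infty}.
\]
Divide the segment from $\bar y(0)$ to $y_0$ into pieces of length at most $\delta$. Apply (a) successively, each time with the previous trajectory as the target. By \eqref{eq:lip}, all these trajectories are bounded by $\bar R$, so the process can be continued. They all end at $\bar y(T)$, and the last one starts from $y_0$. Summing the estimates gives \eqref{eq:lip}.
\end{proof}

\section{Necessity of the spanning condition}\label{sec:neg}

In Sections \ref{sec:neg} and \ref{sec:van} we reverse time in the adjoint system, in $A$ and in $\omega$. This does not affect Definition \ref{def:geo}. The adjoint system becomes
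\begin{equation}\label{eq:fwd}
\partial_t\phi-d_u\Delta\phi=A_{11}^\top\phi+A_{21}^\top\psi,\qquad\partial_t\psi-d_v\Delta\psi=A_{12}^\top\phi+A_{22}^\top\psi,
\end{equation}
with Neumann conditions on the diffusing components. By duality, the cost is the best constant in
\begin{equation}\label{eq:dual}
\nm{z(T)}_\Omega\le\cost\,\nm{\Pi z}_\omega.
\end{equation}

We need cutoffs compatible with the boundary condition. If $S\subset V\subset\Ob$, with $S$ compact and $V$ relatively open, there is $\chi\in C^\infty(\Ob;[0,1])$ with $\partial_\nu\chi=0$, equal to $1$ near $S$ and supported in $V$. To build it, apply the Neumann heat semigroup for a short time to a continuous cutoff, then compose with a smooth step function.

\begin{proof}[Proof of Theorem \ref{th:1}(b)]
Cover $\overline\omega$ by finitely many pairwise disjoint boxes, none of them full. If the time interval of a box contains $0$ or $T$, extend it slightly to an open interval of $\R$. The boxes remain disjoint. We construct a smooth pair $z=(\phi,\psi)$, with $\partial_\nu\psi=0$, which vanishes near $\overline\omega$ and satisfies at every point
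\begin{equation}\label{eq:alt}
(\partial_t\phi=0\ \text{ or }\ \psi=1)\qquad\text{and}\qquad(\partial_t\psi-d_v\Delta\psi=0\ \text{ or }\ \phi=1).
\end{equation}
It will equal $(1,0)$ outside a compact subset of the union of the boxes. So we can work in one box $I\times V$ at a time.

\emph{Step 1: Auxiliary functions.} The set $\overline\omega\cap(I\times V)$ is compact, as the boxes are open and disjoint. It is therefore contained in $J\times S$, with $J\subset I$ a compact interval and $S\subset V$ compact. Choose $\varrho\in C^\infty(\Ob)$, zero near $S$, with $S':=\supp(1-\varrho)\subset V$. Let $\chi$ be a cutoff as above, equal to $1$ near $S'$ and supported in $V$. Since $V\ne\Ob$, there is a ball $O\Subset\Omega\setminus S'$.

On any time interval there is a smooth $\zeta$ with $\partial_\nu\zeta=0$, equal to $1$ near the initial time and to $0$ near the final time, such that $\partial_t\zeta-d_v\Delta\zeta$ vanishes for $x\notin O$. Indeed, drive the constant $1$ to $0$ for the heat equation, with a control compactly supported in time and in $O$ \cite{FI96}. The solution $\zeta_0$ is smooth away from the support of the control. Set $\zeta=(1-\chi_0)\zeta_0+\chi_0(1-\beta(t))$. Here $\chi_0\in C_c^\infty(O)$ equals $1$ near the spatial support of the control, and $\beta$ is a smooth step from $0$ to $1$, constant near the ends of the interval.

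\emph{Step 2: Opening and closing a hole.} On three consecutive subintervals of $I$ lying strictly before $J$, we pass through the states
\[
(1,0)\longrightarrow(1,\chi)\longrightarrow(\varrho,\chi)\longrightarrow(\varrho,0)
\]
by setting successively
\[
z=(1,\beta\chi),\qquad z=(1-\beta(1-\varrho),\chi),\qquad z=(\varrho,\chi\zeta).
\]
In all three phases, $\partial_t\phi$ vanishes unless $\psi=1$. In the first one, $\phi=1$ everywhere. In the other two, $\partial_t\psi-d_v\Delta\psi$ vanishes on $S'$, and $\phi=1$ outside $S'$. So \eqref{eq:alt} holds.

We keep $z=(\varrho,0)$ on a neighbourhood of $J$. Then we return to $(\varrho,\chi)$ through $z=(\varrho,\chi(1-\zeta))$, and to $(1,0)$ through the first two phases run backwards. Property \eqref{eq:alt} holds for the same reasons.

\emph{Step 3: Conclusion.} Set $A_{11}=A_{22}=0$, $A_{21}=\partial_t\phi$ and $A_{12}=\partial_t\psi-d_v\Delta\psi$. By \eqref{eq:alt}, $z$ solves \eqref{eq:fwd} with $d_u=0$. Since $z=0$ near $\overline\omega$, we may modify $A_{21}$ there so that it equals $1$ on $\omega$. At each time, the slices of the boxes are disjoint proper open subsets of the connected set $\Ob$, so they do not cover it. Hence $z(0)\ne0$ and $z(T)\ne0$. Back in the original time direction, $\int_\Omega y(t)\cdot z(t)\,dx$ is constant for every control. This rules out both null-controllability and approximate controllability.
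\end{proof}

\begin{rmk}\label{rmk:aut}
Add to this example the ODE unknowns $\mathsf t\in\R$ and $\mathsf x\in\R^N$, with reaction terms $1$ and $0$, and replace $A(t,x)$ by $A(\mathsf t,\mathsf x)$, after extending $A$ smoothly. The new system is smooth and autonomous, and $(t,x,0)$ is a trajectory of it. If the conclusion of Theorem \ref{th:2}(a) held there, pairing with $z$ and using \eqref{eq:lip} would give $\int_\Omega y_0\cdot z(0)=O(\nm{y_0}_{L^\infty}^2)$. This is false for $y_0=\varepsilon z(0)$, even if all the components are controlled.
\end{rmk}

\section{The vanishing diffusion limit $d_u\to0$}\label{sec:van}

\subsection{A uniform bound for sweeping regions}

\begin{proof}[Proof of Theorem \ref{th:3}(a)]
As in Section \ref{sec:geo}, we may assume that the sweeping set $K$ lies in $\omega\cap\{0<t<T\}$. Let $\omega_1$ be a neighbourhood of $K$ with compact closure in that set. For every Lipschitz $\chi(t,x)$, solutions of \eqref{eq:fwd} satisfy, uniformly in $d_u\in[0,1]$,
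\begin{equation}\label{eq:loc}
\frac d{dt}\int_\Omega\chi^2|z|^2\le C\int_\Omega\big(\chi^2+|\chi\,\partial_t\chi|+|\nabla\chi|^2\big)|z|^2.
\end{equation}

\emph{Step 1: Observing both components.} Take a subdivision $0=t_0<\dots<t_J=T$, and let $S_i$ be the spatial projection of $K\cap\{t_i\le t\le t_{i+1}\}$. If $\delta>0$ and the mesh are small, then
\[
[t_i,t_{i+1}]\times\{x\in\Ob:\dist(x,S_i)\le2\delta\}\subset\omega_1.
\]
Set $E_0=\Ob$, and let $E_{i+1}$ be the union of the components of $\Ob\setminus S_i$ that meet $E_i$. If $E_J$ were nonempty, going backwards we would find points $x_i\in E_i$ such that $x_i$ and $x_{i+1}$ lie in the same component of $\Ob\setminus S_i$. Joining them during $[t_i,t_{i+1}]$ would give a path avoiding $K$. Hence $E_J=\emptyset$.

Apply \eqref{eq:loc} on $[t_i,t_{i+1}]$ with the two cutoffs
\[
\one_{\Ob\setminus E_{i+1}}\min\{1,\dist(x,S_i)/\delta\},\qquad(t-t_i)\big(2-\dist(x,S_i)/\delta\big)_+.
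\]
The first one is Lipschitz, vanishes on $E_i$, and has its gradient supported in $\omega_1$. The second one vanishes at $t_i$ and is supported in $\omega_1$. Gronwall's lemma gives
\[
\nm{z(t_{i+1})}_{\Omega\setminus E_{i+1}}\le C\big(\nm{z(t_i)}_{\Omega\setminus E_i}+\nm z_{\omega_1}\big).
\]
By induction, $\nm{z(T)}_\Omega\le C\nm z_{\omega_1}$. This is \eqref{eq:dual} under (C1).

\emph{Step 2: Observing $\phi$ only.} Let $\chi$ be smooth, with values in $[0,1]$ and $\partial_\nu\chi=0$, equal to $1$ on $\omega_1$ and supported in $\omega\cap\{0<t<T\}$. It is obtained by composing a step function with a finite sum of products of cutoffs in $t$ and in $x$. Multiplying the second equation of \eqref{eq:fwd} by $\chi^6\psi$ gives $\nm{\chi^3\nabla\psi}_Q\le C\nm{\chi^2z}_Q$. Parabolic regularity for $\tilde\psi=\chi^4\psi$ then gives
\[
\nm{\partial_t\tilde\psi}_Q+\nm{\Delta\tilde\psi}_Q\le C\nm{\chi^2z}_Q.
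\]
By (C2) and the first equation,
\[
\nm{\chi^2\psi}_Q^2\le\iint_QA_{21}^\top\psi\cdot\Lambda\tilde\psi=-\iint_Q\Big(\phi\cdot\Lambda(\partial_t\tilde\psi+d_u\Delta\tilde\psi)+A_{11}^\top\phi\cdot\Lambda\tilde\psi\Big)\le C\nm\phi_\omega\nm{\chi^2z}_Q.
\]
Thus $\nm\psi_{\omega_1}\le C\nm\phi_\omega$, and \eqref{eq:dual} follows.
\end{proof}

\subsection{Blow-up of the cost along an evading path}

Write $d=d_v$, and let $\nm\cdot_{-1}$ be the norm of $L^2(0,T;H^1(\Omega)')$. The next lemma provides a short pulse of heat. It is emitted from a small ball, is large on an annulus, and is confined to a larger ball up to a small error. It is proved in Appendix \ref{app:pulse}.

\begin{lem}\label{lem:pulse}
Let $\overline B(x_0,R)\subset\Omega$, $0<2r<R$, $(a,a')\subset(0,T)$ and $\delta,H>0$. There are $m\in C_c^\infty((a,a');[0,1])$ and a Lipschitz function $\psi$, compactly supported in $(a,a')\times\overline B(x_0,R)$ and smooth for $|x-x_0|<R$, such that
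\[
\partial_t\psi-d\Delta\psi=k+E,\qquad\nm E_{-1}\le\delta,
\]
where $k$ is smooth and compactly supported in $(a,a')\times\overline B(x_0,r/2)$, and
\[
\mu(x):=\int m(t)\psi(t,x)\,dt\ge H\qquad\text{for }r\le|x-x_0|\le R-r.
\]
\end{lem}

\begin{prop}\label{prop:relay}
Let $\mathcal T$ be a relatively open subset of $[0,T]\times\Omega$ containing the graph of a continuous path, and let $n\ge1$. There are $\varepsilon\in(0,1/n)$, smooth functions $b,c$ bounded by $2/n$, and a pair $z=(\phi,\psi)$ with $z(T)\ne0$, all compactly supported in $\mathcal T$, such that
\begin{equation}\label{eq:quasi}
\nm{\partial_t\phi-\varepsilon\Delta\phi-b\psi}_Q+\nm{\partial_t\psi-d\Delta\psi-c\phi}_{-1}\le\frac1n\nm{z(T)}_\Omega.
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: A chain of balls.} By uniform continuity of the path, there are $R>0$, times $0=t_0<\dots<t_J=T$ and points $x_0,\dots,x_J$ such that, for $j<J$,
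\[
[t_j,t_{j+1}]\times\overline B(x_j,R)\subset\mathcal T,\qquad0<|x_{j+1}-x_j|<R.
\]
Choose $r>0$ with $2r<|x_{j+1}-x_j|<R-2r$ for all $j<J$, and set $B_j=B(x_j,r)$. Then $B_{j+1}$ is disjoint from $B_j$ and lies in the annulus $r\le|x-x_j|\le R-r$. Take $\chi_j\in C_c^\infty(B_j;[0,1])$ equal to $1$ on $\overline B(x_j,r/2)$. For $j<J$, fix $t_j<t_j'<t_j''<t_{j+1}$ and a smooth $\beta_j(t)$, equal to $1$ for $t\le t_j''$ and to $0$ for $t\ge t_{j+1}$. Set $\beta_J=1$.

\emph{Step 2: Choice of the parameters, from the last to the first.} Let $\delta>0$. Set $H_J=1$ and $\lambda_J=0$. Suppose that $H_{j+1}$ is known, for some $j<J$. Lemma \ref{lem:pulse}, applied with centre $x_j$ on the interval $(t_j,t_j')$, gives $\psi_j,m_j,k_j,E_j,\mu_j$ with
\[
\nm{E_j}_{-1}\le\delta,\qquad\mu_j\ge nH_{j+1}\ \text{ on }B_{j+1}.
\]
Then set
\[
H_j=n(1+\nm{k_j}_{L^\infty})e^{\lambda_jt_j'},
\]
with $\lambda_j\ge1$ so large that $H_je^{-\lambda_jt_j''}\nm{\beta_j'}_{L^\infty}\le\delta$. This is possible because $t_j'<t_j''$.

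\emph{Step 3: The relay.} Define $P_0=1$ and, for $j\ge1$ and $x\in B_j$,
\[
P_j(t,x)=\frac1{\mu_{j-1}(x)}\int_0^tm_{j-1}(t')\psi_{j-1}(t',x)\,dt'.
\]
Thus $P_j=0$ for $t\le t_{j-1}$ and $P_j=1$ for $t\ge t_{j-1}'$. Set
\[
\Phi_j=H_je^{-\lambda_jt}\beta_j\chi_jP_j,\qquad b_j=H_je^{-\lambda_jt}\chi_j\frac{m_{j-1}}{\mu_{j-1}}\ \ (j\ge1),\qquad c_j=\frac{e^{\lambda_jt}k_j}{H_j}\ \ (j<J).
\]
These functions are smooth and supported in $\mathcal T$, and Step 2 gives $|b_j|\le1/n$ and $|c_j|\le1/n$. With the convention $b_0\psi_{-1}=0$, they satisfy
\begin{equation}\label{eq:relay}
\partial_t\Phi_j+\lambda_j\Phi_j=b_j\psi_{j-1}+H_je^{-\lambda_jt}\beta_j'\chi_j,\qquad c_j\Phi_j=k_j.
\end{equation}
The term containing $\beta_j'$ is bounded by $\delta$. In words, $\Phi_j$ is deposited by the pulse $\psi_{j-1}$, emits the pulse $\psi_j$, and then fades at the rate $\lambda_j$.

\emph{Step 4: Producing the damping by oscillations.} Let $x^1$ be the first coordinate, and let $\xi_j=(\lambda_j/\varepsilon)^{1/2}$. Put
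\[
\phi=\sum_{j\le J}\Phi_j\cos(\xi_jx^1),\quad\psi=\sum_{j<J}\psi_j,\quad b=\sum_{j\ge1}b_j\cos(\xi_jx^1),\quad c=2\sum_{j<J}c_j\cos(\xi_jx^1).
\]
The $b_j$ have disjoint supports in time, and so do the $c_j$. Hence $|b|,|c|\le2/n$. On the support of $b_j$ we have $\psi=\psi_{j-1}$. On the support of $c_j$ we have $\phi=\Phi_j\cos(\xi_jx^1)$: the only other term alive at those times is $\Phi_{j+1}$, and it is supported in $B_{j+1}$. Since $\varepsilon\xi_j^2=\lambda_j$, \eqref{eq:relay} yields
\begin{align*}
\partial_t\phi-\varepsilon\Delta\phi-b\psi&=\sum_j\Big[\big(H_je^{-\lambda_jt}\beta_j'\chi_j-\varepsilon\Delta\Phi_j\big)\cos(\xi_jx^1)+2\varepsilon\xi_j\,\partial_{x^1}\Phi_j\sin(\xi_jx^1)\Big],\\
\partial_t\psi-d\Delta\psi-c\phi&=\sum_{j<J}\big[E_j-k_j\cos(2\xi_jx^1)\big].
\end{align*}
An integration by parts in $x^1$ gives $\nm{k_j\cos(2\xi_jx^1)}_{-1}=O(\varepsilon^{1/2})$. So the left-hand side of \eqref{eq:quasi} is at most $C\delta+C_\delta\varepsilon^{1/2}$, with $C$ independent of $\delta$ and $\varepsilon$. On the other hand, $z(T)=(\chi_J,0)$ depends on neither parameter. Choose $\delta$ small, and then $\varepsilon$ small.
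\end{proof}

\begin{proof}[Proof of Theorem \ref{th:3}(b)]
Let $\Gamma$ be a continuous path whose graph avoids $\overline\omega$. After a small perturbation, it takes its values in $\Omega$. Fix a unit vector $e$. For $n$ large, the graphs of the paths $\Gamma+e/n$ have pairwise disjoint open neighbourhoods $\mathcal T_n$, all contained in one compact subset of $([0,T]\times\Omega)\setminus\overline\omega$. Let $\varepsilon_n,b_n,c_n,z_n$ be given by Proposition \ref{prop:relay} for $\mathcal T_n$. Let $\chi_\omega$ be continuous, equal to $1$ on $\omega$ and to $0$ on all the $\mathcal T_n$. Define
\[
A_{11}=A_{22}=0,\qquad A_{21}=\chi_\omega+\sum_nb_n,\qquad A_{12}=\sum_nc_n.
\]
The terms of these series have disjoint supports and tend uniformly to $0$, so $A$ is continuous. On the support of $z_n$ we have $A_{21}=b_n$ and $A_{12}=c_n$.

Let $\tilde z_n$ solve \eqref{eq:fwd} with $d_u=\varepsilon_n$ and $\tilde z_n(0)=z_n(0)$. By \eqref{eq:quasi} and the energy estimate,
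\[
\sup_t\nm{\tilde z_n(t)-z_n(t)}_\Omega\le\frac Cn\nm{z_n(T)}_\Omega,
\]
with $C$ independent of $n$. Since $z_n=0$ on $\omega$, for $n$ large we get
\[
\nm{\tilde z_n}_\omega\le\frac Cn\nm{z_n(T)}_\Omega,\qquad\nm{\tilde z_n(T)}_\Omega\ge\frac12\nm{z_n(T)}_\Omega.
\]
By \eqref{eq:dual}, $\cost(A,\varepsilon_n,d_v)\ge n/(2C)$.
\end{proof}

\section{Comments and open problems}

\subsection{Particular systems and smooth couplings}

The two conditions are sharp for the class of all couplings, up to the difference between $\omega$ and its closure. A particular system may need less. The matrix $A$ of Theorem \ref{th:3}(b) is continuous, but it oscillates at the scales $\varepsilon_n^{1/2}$. We do not know the optimal condition for a uniform cost as $d_u\to0$ when $A$ is required to be smooth or analytic.

\subsection{Large data and superlinear reaction terms}

Proposition \ref{prop:obs} is proved by contradiction, and we have not tracked the dependence of its constant on $M$. For this reason Theorem \ref{th:2}(b) is restricted to Lipschitz reaction terms. An explicit bound should allow some superlinear growth. It would be interesting to know whether cubic models are globally controllable by a small spot with a prescribed motion.

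\subsection{A control on the diffusing species only}

If $h_1=0$, recovering $\phi$ from $\psi$ on $\omega$ costs two space derivatives. The problem then requires more regular data and couplings, as in \cite{KS18}, and it is not covered here. We expect the spanning condition to remain the right one.

\appendix

\section{Carleman estimate with a stationary weight}\label{app:carl}

We use the following result \cite[Theorem 1]{FGGP06}; see also \cite[Lemma 1.2]{FI96}. Let $D$, $O$ and $\eta$ be as in Section \ref{sec:carl}, and set
\[
\xi=\frac{e^{\lambda\eta(x)}}{t(2-t)},\qquad\gamma=\frac{e^{2\lambda\nm\eta_{L^\infty}}-e^{\lambda\eta(x)}}{t(2-t)}.
\]
For $\lambda$ large and fixed, there are $\tau_0,C>0$ such that, for $\tau\ge\tau_0$, every solution of $\partial_t\psi+\Delta\psi=G$ in $(0,2)\times D$ with $\partial_\nu\psi=0$ satisfies
\[
\nm{(\tau\xi)^{3/2}e^{-\tau\gamma}\psi}_{(0,2)\times D}\le C\Big(\nm{e^{-\tau\gamma}G}_{(0,2)\times D}+\nm{(\tau\xi)^{3/2}e^{-\tau\gamma}\psi}_{(0,2)\times O}\Big).
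\]

\begin{proof}[Proof of Lemma \ref{lem:stat}]
Changing $L$ multiplies both sides by the same factor, so we take $L=e^{2\lambda\nm\eta_{L^\infty}}$. First let $d=1$. For $|t-1|\le\tau^{-1/2}$ we have $1/(t(2-t))=1+O(\tau^{-1})$. There, $e^{-\tau\gamma}$ is comparable to $e^{\tau p}$, and $\xi$ to $1$. By translation, the lemma holds for every $\psi$ supported in a time interval of length $2\tau^{-1/2}$.

For a general $\psi$, apply this to $\chi(\tau^{1/2}t-k)\psi$, with $\chi$ as in the proof of Lemma \ref{lem:peak}, and sum over $k\in\mathbb Z$. The cutoffs contribute $C\tau\nm{e^{\tau p}\psi}_{\R\times D}^2$, which is absorbed for $\tau$ large. For general $d$, apply the result to $\psi(t/d,x)$.
\end{proof}

\section{Construction of the pulse}\label{app:pulse}

\begin{proof}[Proof of Lemma \ref{lem:pulse}]
We use the classical series solution of the lateral Cauchy problem, as in the flatness approach \cite{LMR00}. Take $x_0=0$. For $r/4\le s\le R$, define
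\[
e_0(s)=\int_s^R(R/s')^{N-1}ds',\qquad e_{j+1}(s)=\int_s^R\!\int_{s'}^R(s''/s')^{N-1}e_j(s'')\,ds''ds'.
\]
As radial functions, they satisfy $\Delta e_0=0$ and $\Delta e_{j+1}=e_j$. At $s=R$, all the $e_j$ and $e_j'$ vanish, except $e_0'(R)=-1$. By induction,
\[
0<e_j(s)\le C^{j+1}\frac{(R-s)^{2j+1}}{(2j+1)!}\qquad(r/4\le s<R).
\]
Let $g_0\ge0$ be a nonzero Gevrey function of order $3/2$, compactly supported in $(0,1)$. For $\sigma$ large, set $g(t)=g_0(\sigma(t-a))$ and
\[
\Psi(t,x)=\sum_{j\ge0}d^{-j}g^{(j)}(t)\,e_j(|x|).
\]
Since $|g^{(j)}|\le C_\sigma^{j+1}(j!)^{3/2}$, the series and its derivatives converge. Its sum is smooth and has compact support in time in $(a,a')$. It solves $\partial_t\Psi=d\Delta\Psi$ for $r/4\le|x|\le R$. On $|x|=R$, it vanishes and its radial derivative is $-g(t)$.

Multiply $\Psi$ by a smooth radial cutoff equal to $0$ for $|x|\le r/3$ and to $1$ for $|x|\ge r/2$. Extend the product by $0$ for $|x|>R$, and call the result $\psi$. Then $\partial_t\psi-d\Delta\psi=k+E$, where $k$ comes from the cutoff and $E$ is $-d\,g(t)$ times the surface measure of $\{|x|=R\}$. By the trace theorem,
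\[
\nm E_{-1}\le C\nm g_{L^2(\R)}\le C\sigma^{-1/2}.
\]
Finally, let $m\in C_c^\infty((a,a');[0,1])$ be equal to $e^{-\sigma(t-a)}$ near the support of $g$. Integrating by parts in time, for $r\le|x|\le R-r$ we find
\[
\mu(x)=\frac1\sigma\Big(\int_0^1g_0(t)e^{-t}dt\Big)\sum_{j\ge0}\Big(\frac\sigma d\Big)^je_j(|x|)\ge c\,\sigma\,e_2(R-r),
\]
with $c>0$ independent of $\sigma$. It remains to take $\sigma$ large.
\end{proof}

\end{document}
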